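# A Short Proof of the Canonical Form for Left-Linear Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** If two computations differ only in the order of independent steps, can one be turned into the other without ever undoing an exchange? Baldan, Castelnovo, Corradini and Gadducci gave a positive answer, with a canonical choice of exchanges, for well-switching left-linear rewriting systems over $\mathcal M$-adhesive categories. We give a short proof of their theorem for the same class of systems. When rewriting steps are read as partial maps, a switch is described by five equations. These yield one direction of the cube property, and that direction suffices to bring every switching sequence into canonical form. One of the five equations is satisfied by the switches constructed in the original paper but is absent from its definition of switch. We show that the theorem needs it.

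## 1 Introduction

A concurrent computation is commonly described as a class of sequential ones, related by exchanges of adjacent independent steps. In the double-pushout (DPO) approach to rewriting [7] these exchanges are called *switches*. For linear rules the resulting equivalence is well understood, also over adhesive categories [10], because its classes correspond to processes [3].

*Left-linear* rules may also merge parts of the state, and their theory is more delicate. The local Church-Rosser theorem needs extra hypotheses [4], and causality becomes disjunctive [2]. For an example in the style of [1], let each of the steps $a$ and $b$ merge the two ends of the same edge, and let $c$ test for the resulting loop. Writing $s_i$ for a switch in positions $i$ and $i+1$, we have

$$acb\ \xrightarrow{\ s_1\ }\ abc\ \xrightarrow{\ s_0\ }\ bac\ \xrightarrow{\ s_1\ }\ bca .$$

The word $s_0s_1s_0$ denotes the same permutation. Yet it cannot be applied to $acb$, since $c$ cannot come first.

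Baldan, Castelnovo, Corradini and Gadducci [1, §3.4] showed that in *well-switching* systems equivalent derivations are nevertheless related by switching only inversions, and that one may always choose the inversion with the largest index. Theirs is the only proof we know of. After establishing existence and uniqueness of switches, it performs three diagram chases on derivations of length three: two for globality of independence and one for consistency of switchings. Four further lemmas then rearrange switching sequences.

In this paper the three chases and the four lemmas are replaced by two observations.

1. The word $s_0s_1s_0$ can always be replaced by $s_1s_0s_1$. In the category of partial maps this is a short equational calculation.
2. The converse replacement, which fails above, is never needed. Among the shortest words that can replace a given one, the lexicographically largest is canonical.

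We use no lemma proved in [1]. In particular, we include proofs of existence and uniqueness of switches.

One point about the statement needs care. We require a switch to preserve the partial map from the source to the target of the two steps. This holds for the switches built by the Church-Rosser construction, which are the ones the proofs in [1] compute with, but the definition printed there does not ask for it. Without it the theorem is false, even for linear rules over sets. The requirement loses nothing: whenever the canonical form exists under the printed definition, it follows from our theorem (Remark A.2).

Several ingredients are classical. The partial map of a step is its track morphism [15]. Rewriting with partial maps was developed by Kennaway [9] and Löwe [12], and related to adhesivity by Heindel [8]. Our Lemma 2.4 is a weak form of the hereditariness of pushouts studied in [8, 9]. The construction of a switch is the usual one, as in [1, 4]. The cube property goes back to [14], and [13, §2] discusses its two-sided form. The normal form for permutations, and its computation by oriented Coxeter relations, are well known [5, §3.4], [11]. Our contribution is the equational proof of the one-sided cube property, and the observation that it has the orientation the normal form needs.

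*Synopsis.* §2 recalls DPO rewriting and partial maps. §3 describes switches by equations and states the results, and §4 concludes. Appendix A explains why the requirement on partial maps is necessary. Appendix B contains the proofs.

## 2 $\mathcal M$-adhesive categories and partial maps

This section fixes the setting. Composition of arrows is written by juxtaposition, from right to left.

### 2.1 $\mathcal M$-adhesivity

**Definition 2.1 ($\mathcal M$-adhesive category).** Let $\mathcal M$ be a class of monos of a category $\mathbf X$ that contains the isomorphisms, is closed under composition, and is stable under pullbacks and pushouts. Then $\mathbf X$ is *$\mathcal M$-adhesive* if pullbacks and pushouts along arrows of $\mathcal M$ exist and the following *Van Kampen condition* holds. Take a commutative cube whose bottom face is a pushout along an arrow of $\mathcal M$, whose vertical arrows are in $\mathcal M$, and whose two back faces are pullbacks. Then its top face is a pushout if and only if its two front faces are pullbacks.

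From now on $\mathbf X$ is $\mathcal M$-adhesive, and $\rightarrowtail$ marks arrows of $\mathcal M$. We use two standard facts [6, 10].

- **(A1)** A pushout along an arrow of $\mathcal M$ is a pullback.
- **(A2)** A pushout complement of $l\colon K\rightarrowtail L$ and $m\colon L\to G$, if it exists, is unique up to an isomorphism compatible with its two arrows.

A *partial map* $[f,g]\colon G\rightharpoonup H$ is a pair $f\colon D\rightarrowtail G$, $g\colon D\to H$, taken up to isomorphism of $D$. The subobject $f$ is its *domain*. Partial maps compose by pullback and form a category [16]. The category $\mathbf X$ embeds in it by $x\mapsto[\mathsf{id},x]$, and the maps so obtained are called *total*. Two facts follow directly from the definition of composition.

- **(P1)** For $x$ total, $[f,g]\,x$ is total if and only if $x=fi$ for some arrow $i$. In that case it equals $gi$.
- **(P2)** If $vu$ is total, so is $u$.

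### 2.2 DPO derivations and their tracks

**Definition 2.2 (Step, derivation).** A *left-linear rewriting system* over $\mathbf X$ is a set of rules $(l\colon K\rightarrowtail L,\ r\colon K\to R)$. A direct derivation, or *step*, $a\colon G\Rightarrow H$ consists of a rule and two pushouts

$$\begin{array}{ccccc}
L&\xleftarrow{\ l\ }&K&\xrightarrow{\ r\ }&R\\
{\scriptstyle m}\big\downarrow&&{\scriptstyle k}\big\downarrow&&\big\downarrow{\scriptstyle h}\\
G&\xleftarrow{\ f\ }&D&\xrightarrow{\ g\ }&H
\end{array}$$

Its *match* is $m(a)=m$, its *co-match* is $h(a)=h$, and its *track* is $[f,g]\colon G\rightharpoonup H$. A *derivation* is a sequence $a_0\cdot a_1\cdots a_{N-1}$ of steps $a_i\colon G_i\Rightarrow G_{i+1}$.

Inside a composite, the name of a step stands for its track. Thus $a\cdot b$ is a derivation, while $ba$ is the partial map from its source to its target. The rule, match, co-match and track determine a step up to renaming $D$, because $fk=ml$ determines $k$. We identify steps that differ only by such a renaming.

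**Definition 2.3 (Abstraction equivalence).** Two derivations $(a_i)$ and $(a'_i)$ with the same sequence of rules are *abstraction equivalent*, written $\equiv_a$, if there are isomorphisms $\phi_i\colon G_i\to G_i'$ such that, for all $i$,

$$m(a_i')=\phi_i\,m(a_i),\qquad h(a'_i)=\phi_{i+1}\,h(a_i),\qquad a_i'\,\phi_i=\phi_{i+1}\,a_i .$$

Intuitively, every item in the target of a step comes from its source or from the right-hand side of its rule. We need this in the following form.

**Lemma 2.4 (Covering).** *Let $a\colon G\Rightarrow H$ be a step and $u,u'\colon H\rightharpoonup Z$ partial maps. If $ua=u'a$, and $u\,h(a)=u'\,h(a)$ is total, then $u=u'$.*

## 3 Independence and switches

We first translate independence and switches into the language of partial maps. Then we state the cube property and the main theorem.

### 3.1 Sequential independence and well-switching systems

Given a derivation $a\cdot b$, we index the data of $a$ by $0$ and those of $b$ by $1$.

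**Definition 3.1 (Well-switching system [1]).** An *independence pair* for $a\cdot b$ consists of arrows $i_0\colon R_0\to D_1$ and $i_1\colon L_1\to D_0$ with $f_1i_0=h_0$ and $g_0i_1=m_1$.

Let $p_0\colon P\rightarrowtail D_0$ and $p_1\colon P\to D_1$ form the pullback of $g_0$ and $f_1$. Let $u_0\colon K_0\to P$ and $u_1\colon K_1\to P$ be the arrows with

$$p_0u_0=k_0,\qquad p_1u_0=i_0r_0,\qquad p_0u_1=i_1l_1,\qquad p_1u_1=k_1 .$$

The pair is *strong* if the squares $p_1u_0=i_0r_0$ and $p_0u_1=i_1l_1$ are pushouts, and $r_1$ and $u_1$ have a pushout. A system is *strong enforcing* if all its independence pairs are strong. It is *well-switching* if, in addition, each derivation $a\cdot b$ has at most one independence pair.

We say that $a\cdot b$ is *independent via* a total map $n\colon L_1\to G_0$ if

$$b\,h(a)\ \text{ is total}\qquad\text{and}\qquad a\,n=m(b).$$

By (P1), such maps $n$ correspond bijectively to independence pairs, through $n=f_0i_1$.

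**Definition 3.2 (Switch).** Let $a\cdot b$ and $b'\cdot a'$ have the same source and target, where $a'$ uses the rule of $a$ and $b'$ that of $b$. Then $b'\cdot a'$ is a *switch* of $a\cdot b$, written $a\cdot b\sim b'\cdot a'$, if

$$\begin{array}{lll}
\text{(M)}\quad& m(b)=a\,m(b'),\quad & m(a')=b'\,m(a),\\
\text{(H)}& h(a')=b\,h(a), & h(b)=a'\,h(b'),\\
\text{(T)}& b\,a=a'\,b'.
\end{array}$$

In words, the four tracks form a commuting square, which carries matches and co-matches from each side to the opposite one. The relation $\sim$ is symmetric, and it implies that $a\cdot b$ is independent via $m(b')$. By (P1), conditions (M) and (H) are exactly the definition of switch in [1]. Condition (T) is the requirement discussed in the introduction.

**Definition 3.3 (Switch equivalence).** We write $\mathscr D\leftrightsquigarrow_{(i,i+1)}\mathscr E$ if the derivation $\mathscr E$ arises from $\mathscr D$ by replacing the steps in positions $i$ and $i+1$ with a switch of them. A *switching sequence* is a chain

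$$\mathscr D_0\leftrightsquigarrow_{\nu_1}\mathscr D_1\leftrightsquigarrow_{\nu_2}\cdots\leftrightsquigarrow_{\nu_t}\mathscr D_t .$$

Put $\nu_{i,t}=\nu_t\circ\dots\circ\nu_i$. If $\mathscr D\equiv_a\mathscr D_0$, $\mathscr D_t\equiv_a\mathscr D'$ and $\sigma=\nu_{1,t}$, we write $\mathscr D\equiv^{sh}_\sigma\mathscr D'$.

Let $\mathsf{inv}(\sigma)$ be the set of pairs $(i,j)$ with $i<j$ and $\sigma(i)>\sigma(j)$. The sequence *consists of inversions* if $\nu_i\in\mathsf{inv}(\nu_{i,t})$ for every $i$.

Each transposition is thus compared with the permutation still to be performed, as in the statement of the canonical form in [1]. The corresponding definition in [1] prints the whole permutation instead. We take this for a misprint, since it would forbid moving one step past two others.

### 3.2 Church-Rosser and the cube property

The first result gives existence and uniqueness of switches. Its last item says that whatever survives each of two independent steps survives both.

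**Proposition 3.4 (Local Church-Rosser).** *In a strong enforcing system, let $a\cdot b$ be independent via $n$.*

1. *There is a switch $b'\cdot a'$ of $a\cdot b$ with $m(b')=n$.*
2. *Any step applying the rule of $b$ at the match $n$ can be taken as $b'$, and the switch is unique up to an isomorphism of its middle object.*
3. *If $x\colon X\to G_0$ is an arrow such that $ax$ and $b'x$ are total, then $bax$ is total.*

The next lemma is all we need about derivations of length three. Steps named by the same letter use the same rule, and subscripts record which steps have already been performed. The twelve steps are the edges of a cube, and the six switches are its faces.

**Lemma 3.5 (One-sided cube property).** *In a strong enforcing system, suppose that*

$$(1)\ \ a\cdot b_a\sim b\cdot a_b,\qquad (2)\ \ a_b\cdot c_{ab}\sim c_b\cdot a_{bc},\qquad (3)\ \ b\cdot c_b\sim c\cdot b_c .$$

*Then there are steps $c_a$, $b_{ac}$ and $a_c$ such that*

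$$(4)\ \ b_a\cdot c_{ab}\sim c_a\cdot b_{ac},\qquad (5)\ \ a\cdot c_a\sim c\cdot a_c,\qquad (6)\ \ a_c\cdot b_{ac}\sim b_c\cdot a_{bc}.$$

Both lines lead from $a\cdot b_a\cdot c_{ab}$ to $c\cdot b_c\cdot a_{bc}$, the first by $s_0s_1s_0$ and the second by $s_1s_0s_1$. The two results are equal, so the lemma applies unchanged inside a longer derivation.

### 3.3 A canonical form for switching sequences

The main theorem comprises both the theorem "No need of useless switches" and the corollary "Canonical form" of [1].

**Theorem 3.6 (Canonical form).** *Let $\mathscr D\equiv^{sh}_\sigma\mathscr D'$ in a well-switching system over an $\mathcal M$-adhesive category. Then there is a switching sequence*

$$\mathscr D\equiv_a\mathscr D_0\leftrightsquigarrow_{\nu_1}\mathscr D_1\leftrightsquigarrow_{\nu_2}\cdots\leftrightsquigarrow_{\nu_t}\mathscr D_t\equiv_a\mathscr D'$$

*with $\nu_{1,t}=\sigma$ such that, for every $i$,*

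$$\nu_i=(k,k+1)\qquad\text{where}\qquad k=\max\{\,j\mid (j,j+1)\in\mathsf{inv}(\nu_{i,t})\,\}.$$

*In particular, the sequence consists of inversions.*

Each of these switches removes exactly one inversion, so $t=|\mathsf{inv}(\sigma)|$. Consistency of switchings follows, for derivations of any length. Indeed, if $\mathscr D\equiv^{sh}_\sigma\mathscr E$ and $\mathscr D\equiv^{sh}_\sigma\mathscr E'$, then $\mathscr E\equiv^{sh}_{\mathsf{id}}\mathscr E'$. The canonical sequence for the identity is empty, hence $\mathscr E\equiv_a\mathscr E'$.

## 4 Conclusions and further work

We derived the canonical form from one direction of the cube property, verified by equations between partial maps. The proof separates the two halves of the well-switching hypothesis. Strength of independence pairs gives the cube property. Their uniqueness is used only once, to cancel two consecutive switches in the same position.

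Lemma 3.5 therefore remains available when independence pairs are not unique, and it is natural to ask which normal forms exist in that case. The lemma may also help to carry the domain semantics of [2] from graphs to $\mathcal M$-adhesive categories, as proposed in [1].

## A Matches and co-matches are not enough

This appendix justifies condition (T). It is not used in the proofs.

Call $b'\cdot a'$ a *loose switch* of $a\cdot b$ if it satisfies (M) and (H). A loose switch remains one when its last step is followed by an automorphism of the target that fixes $h(a')$ and $h(b)$. For two steps in isolation this is an abstraction equivalence. Inside a longer derivation, however, it can change the items on which later steps act.

**Example A.1.** Linear systems are well-switching [1]. In $\mathbf{Set}$, consider four linear rules with empty interface. They respectively create two elements, do nothing, create one element, and delete one element. Let

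$$\begin{aligned}
\mathscr D&:\ \emptyset\Rightarrow\{x,y\}\Rightarrow\{x,y\}\Rightarrow\{x,y,z\}\Rightarrow\{y,z\},\\
\mathscr E&:\ \emptyset\Rightarrow\{x,y\}\Rightarrow\{x,y,z\}\Rightarrow\{x,y,z\}\Rightarrow\{y,z\},
\end{aligned}$$

where every track is the identity on its domain. Let $\mathscr D'$ be like $\mathscr D$, except that the track of its second step exchanges $x$ and $y$.

The two middle steps of $\mathscr E$ are a loose switch of those of $\mathscr D$ and also of those of $\mathscr D'$, since (M) and (H) only concern $z$. So $\mathscr D$ and $\mathscr D'$ are related by loose switches. The four rules are distinct, so any sequence relating them induces the identity permutation. If it consists of inversions, it must be empty.

However, $\mathscr D\not\equiv_a\mathscr D'$. The first co-match forces $\phi_1=\mathsf{id}$. Then $\phi_2$ and $\phi_3$ exchange $x$ and $y$, so the last match is not preserved.

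**Remark A.2.** Theorem 3.6 covers every well-switching system in which its statement holds for loose switches. Consider the following property:

> $(\ast)$ The result of a loose switch in a derivation is abstraction equivalent to the result of a switch in the same position.

The latter switch exists by Proposition 3.4. The two results are related by two loose switches that compose to the identity permutation, so the loose version of the theorem implies $(\ast)$. Conversely, under $(\ast)$ both notions of switch define the same relations $\equiv^{sh}_\sigma$, and the loose version follows from Theorem 3.6. The proof in [1] relies on $(\ast)$ when it cancels two consecutive switches in the same position.

## B Omitted proofs

### B.1 Proof for Section 2

**Proof of Lemma 2.4.** For $j\colon Z\rightarrowtail W$, put $j^*=[j,\mathsf{id}_Z]\colon W\rightharpoonup Z$. By (P1), for total $p$ and $q$ we have $j^*p=q$ if and only if $p=jq$.

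Let $gk=hr$ be the right-hand pushout of $a$. Since $af=g$, it suffices to recover $u$ from $ug$ and the total map $z=uh$. Write $ug=[e,x]$, with $e\colon V\rightarrowtail D$ and $x\colon V\to Z$. Form the pushout $ye=jx$, with $y\colon D\to W$ and $j\colon Z\rightarrowtail W$. By (A1), $ug=j^*y$. Hence $j^*yk=ugk=zr$, that is, $yk=jzr$. So there is an arrow $w\colon H\to W$ with $wg=y$ and $wh=jz$. Both $j$ and $w$ were built from $ug$ and $z$ alone. We claim that $u=j^*w$.

Pushing out the two arrows of $u$ in the same way, write $u=j_1^*y_1$ with $y_1\colon H\to W_1$ and $j_1\colon Z\rightarrowtail W_1$. From $uge=x$ and $uh=z$ we get $y_1ge=j_1x$ and $y_1h=j_1z$. The first equation yields $\pi\colon W\to W_1$ with $\pi y=y_1g$ and $\pi j=j_1$. Then $\pi w$ and $y_1$ agree on $g$ and on $h$, so they are equal. Thus $u=vw$, where $v=j_1^*\pi$.

Now $vj=\mathsf{id}_Z$ and $vy=ug=[e,x]$. So the domain $U\rightarrowtail W$ of $v$ pulls back to $\mathsf{id}_Z$ along $j$, to $e$ along $y$, and to $\mathsf{id}_V$ along $jx$. By the Van Kampen condition, $U$ is the pushout of $\mathsf{id}_V$ and $x$, so $Z\to U$ is an isomorphism. Hence $v$ has domain $j$, and $vj=\mathsf{id}_Z$ gives $v=j^*$. ∎

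### B.2 Proofs for Section 3

**Proof of Proposition 3.4.** (1) Let $(i_0,i_1)$ be the independence pair with $n=f_0i_1$. We build the following diagram. Its top row is $a$, its right column is $b$, and its upper right square is the pullback of Definition 3.1.

$$\begin{array}{ccccc}
G_0&\xleftarrow{\ f_0\ }&D_0&\xrightarrow{\ g_0\ }&G_1\\
{\scriptstyle f_0'}\big\uparrow&&{\scriptstyle p_0}\big\uparrow&&\big\uparrow{\scriptstyle f_1}\\
D_0'&\xleftarrow{\ q_0\ }&P&\xrightarrow{\ p_1\ }&D_1\\
{\scriptstyle g_0'}\big\downarrow&&{\scriptstyle q_1}\big\downarrow&&\big\downarrow{\scriptstyle g_1}\\
G_1'&\xleftarrow{\ f_1'\ }&D_1'&\xrightarrow{\ g_1'\ }&G_2
\end{array}$$

Form the pushouts $q_0u_0=i_1'l_0$ and $q_1u_1=i_0'r_1$. They exist because $l_0\in\mathcal M$ and the pair is strong. Since $k_0=p_0u_0$ and $k_1=p_1u_1$, the left pushout of $a$ and the right pushout of $b$ factor through them. This gives $f_0'$ and $g_1'$ with $f_0'i_1'=m_0$ and $g_1'i_0'=h_1$. By pushout cancellation, the upper left and lower right squares are pushouts. Let the lower left square be the pushout of $q_0\in\mathcal M$ and $q_1$.

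As the pair is strong, the middle column is a step for the rule of $b$, with match $i_1$ and co-match $i_0'$. Pasting with the two left squares makes the left column a step $b'$, with match $f_0i_1=n$ and co-match $f_1'i_0'$.

Likewise, the middle row is a step for the rule of $a$, with match $i_1'$ and co-match $i_0$. Pasting with the two lower squares makes the bottom row a step $a'$, with match $g_0'i_1'$ and co-match $g_1i_0$.

Conditions (M) and (H) now hold by (P1). The lower left square is a pullback by (A1), which gives (T):

$$ba=[f_0p_0,\ g_1p_1]=[f_0'q_0,\ g_1'q_1]=a'b'.$$

(2) By (A2) and uniqueness of pushouts, any step with the rule and match of $b'$ differs from $b'$ by an isomorphism of its target. So $b'$ can be made equal to that step by renaming $G_1'$. Suppose then that $b'\cdot a''$ is also a switch of $a\cdot b$. By (M) and (H), the steps $a''$ and $a'$ have the same match and co-match. Moreover, $a''b'=ba=a'b'$ and $a''h(b')=h(b)=a'h(b')$. By Lemma 2.4 they also have the same track.

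(3) By (P1), $x$ factors through both $f_0$ and $f_0'$. The upper left square is a pullback by (A1), so $x$ factors through $f_0p_0$, the domain of $ba$. ∎

**Proof of Lemma 3.5.** Every displayed equality below follows from (M), (H) and (T) for the faces already available.

*Face (4).* The maps $a_b\,h(b)=h(b_a)$ and $c_b\,h(b)=h(b_c)$ are total. Proposition 3.4(3), applied to face (2), shows that $c_{ab}\,a_b\,h(b)=c_{ab}\,h(b_a)$ is total. Moreover,

$$b_a\,a\,m(c)=a_b\,b\,m(c)=a_b\,m(c_b)=m(c_{ab}).$$

So $a\,m(c)$ is total by (P2), and $b_a\cdot c_{ab}$ is independent via it. Proposition 3.4 gives face (4), with $m(c_a)=a\,m(c)$.

*Face (5).* We have

$$b_{ac}\,c_a\,h(a)=c_{ab}\,b_a\,h(a)=c_{ab}\,h(a_b)=h(a_{bc}).$$

So $c_a\,h(a)$ is total by (P2), and $a\cdot c_a$ is independent via $m(c)$. Proposition 3.4 gives face (5), with first step $c$.

*Face (6).* All its steps now exist. Conditions (M) and (H) read

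$$\begin{aligned}
m(b_{ac})&=c_a\,a\,m(b)=a_c\,c\,m(b)=a_c\,m(b_c),\\
m(a_{bc})&=c_b\,b\,m(a)=b_c\,c\,m(a)=b_c\,m(a_c),\\
h(a_{bc})&=c_{ab}\,b_a\,h(a)=b_{ac}\,c_a\,h(a)=b_{ac}\,h(a_c),\\
h(b_{ac})&=c_{ab}\,a_b\,h(b)=a_{bc}\,c_b\,h(b)=a_{bc}\,h(b_c).
\end{aligned}$$

Condition (T), namely $b_{ac}\,a_c=a_{bc}\,b_c$, follows from Lemma 2.4 for the step $c$, because

$$\begin{aligned}
b_{ac}\,a_c\,c&=b_{ac}\,c_a\,a=c_{ab}\,b_a\,a=c_{ab}\,a_b\,b=a_{bc}\,c_b\,b=a_{bc}\,b_c\,c,\\
b_{ac}\,a_c\,h(c)&=b_{ac}\,h(c_a)=h(c_{ab})=a_{bc}\,h(c_b)=a_{bc}\,b_c\,h(c).
\end{aligned}$$

This completes the cube. ∎

**Proof of Theorem 3.6.** Let the derivations have length $N$. The *word* of a switching sequence lists its transpositions from left to right, with $s_i$ standing for $(i,i+1)$.

Write $w\leadsto w'$ if the two words denote the same permutation and, whenever a sequence with word $w$ leads from $\mathscr E$ to $\mathscr F$, some sequence with word $w'$ leads from $\mathscr E$ to a derivation abstraction equivalent to $\mathscr F$. This relation is reflexive and transitive. It is also compatible with concatenation, since a switching sequence can be transported along an abstraction equivalence by renaming objects. We have

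$$\begin{array}{lll}
\text{(R1)}\quad& s_is_i\leadsto\text{the empty word},\\
\text{(R2)}& s_is_j\leadsto s_js_i & \text{if }|i-j|\ge2,\\
\text{(R3)}& s_is_{i+1}s_i\leadsto s_{i+1}s_is_{i+1}.
\end{array}$$

For (R1), the first and last derivations both arise by switching the middle one in position $i$. The independence pair is unique, so by Proposition 3.4(2) they differ only by an isomorphism of one object. Rule (R2) holds because the two switches replace disjoint pairs of steps. Rule (R3) is Lemma 3.5.

Let $w_0$ be the word of a sequence witnessing $\mathscr D\equiv^{sh}_\sigma\mathscr D'$. Among the shortest words $w$ with $w_0\leadsto w$, take the lexicographically largest, where $s_0<s_1<\cdots$. Some sequence with word $w$ also witnesses $\mathscr D\equiv^{sh}_\sigma\mathscr D'$. We show that it has the required form.

Cut $w$ into maximal *runs* $s_ps_{p+1}\cdots s_q$, and suppose that such a run is followed by $s_j$. Maximality of the run excludes $j=q+1$. By the choice of $w$, (R1) excludes $j=q$ and (R2) excludes $j>q+1$. If $p\le j<q$, then (R2) and (R3) give

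$$s_p\cdots s_q\,s_j\ \leadsto\ s_p\cdots s_{j-1}\,(s_js_{j+1}s_j)\,s_{j+2}\cdots s_q\ \leadsto\ s_{j+1}\,s_p\cdots s_q ,$$

which produces a larger word of the same length. Hence $j<p$. So the first letters of the runs of $w$ strictly decrease, and the same is then true of every suffix of $w$.

Consider the suffix that starts at $\nu_i=s_k$, and let $\tau=\nu_{i,t}$ be its permutation. Number the steps by their positions just before this suffix is applied. A run starting with $s_p$ carries the step in position $p$ to the right and keeps the relative order of all the others. That step is step $p$, because earlier runs of the suffix touch only larger positions.

Thus the first run carries step $k$ past step $k+1$, and later runs carry only steps numbered below $k$. Therefore

$$\tau(k)>\tau(k+1)\qquad\text{and}\qquad\tau(k+1)<\tau(k+2)<\dots<\tau(N-1).$$

This says that $k=\max\{\,j\mid(j,j+1)\in\mathsf{inv}(\nu_{i,t})\,\}$. ∎
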